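# A short proof that factors with property Γ have trivial Hochschild cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen, Pop, Sinclair and Smith proved that a type $\mathrm{II}_1$ factor $\mathcal M\subseteq B(H)$ with property $\Gamma$ satisfies $H^k(\mathcal M,\mathcal M)=H^k(\mathcal M,B(H))=0$ for every $k\ge1$. We give a short proof. A cocycle is extended to the second dual of $\ell^\infty(I,\mathcal M)$ and averaged over a finite dimensional subalgebra. The estimate needed for complete boundedness then comes from conjugation by a single unitary. The argument uses no Grothendieck inequality, hyperfinite subfactor, normal cocycle or separability reduction. It also shows that each $k$-cocycle $\phi$ has a primitive of norm at most $(k+1)\|\phi\|$.

## 1. Introduction

Kadison [K] and Sakai [S] showed that derivations of a von Neumann algebra $\mathcal M$ are inner, that is, $H^1(\mathcal M,\mathcal M)=0$. The higher continuous cohomology groups were introduced into the subject by Johnson, Kadison and Ringrose [KR], [JKR]. Much of the later work rests on the fact that *completely* bounded cocycles are coboundaries, whether the coefficients lie in $B(H)$ [CES] or in $\mathcal M$ [CS2], [SS1]. The difficulty is to pass from bounded cocycles to completely bounded ones. For a type $\mathrm{II}_1$ factor $\mathcal M\subseteq B(H)$ with property $\Gamma$, the following results are known.

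(i) Christensen proved that $H^1(\mathcal M,B(H))=0$ [C1]. The vanishing of $H^2(\mathcal M,\mathcal M)$ is due to Christensen and Sinclair; see [SS1], [C2].

(ii) Christensen, Pop, Sinclair and Smith [CPSS] treated all degrees and both modules. Their proof begins with the reduction to normal cocycles. It then uses a multilinear Grothendieck inequality, a joint continuity theorem based on Baire category, a refinement of Popa's irreducible hyperfinite subfactors, a commutator expansion, and a reduction to separable preduals. Qian and Shen [QS] carried this method over to algebras with nontrivial center.

(iii) A recent preprint of OpenAI [O1] proves $H^k(\mathcal M,\mathcal M)=0$ for all von Neumann algebras. It uses the normal and separable reductions, together with a Liouville theorem for a random walk built from free independence in ultrapowers. Its theorem does not concern the module $B(H)$. The preprint [O2], on the similarity problem, bears on that module in degree one.

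Our aim is a simpler proof of the full theorem of [CPSS], which appears below as Theorem 6.1. None of (i)–(iii) is used, nor is any of the tools just listed. Besides textbook operator algebra theory, we quote only the three classical theorems stated in Section 2.

The proof runs as follows. Suppose that a cocycle is multimodular over a copy of $\mathbb M_n$ whose diagonal commutes exactly with the arguments. Conjugation by the flip unitary then turns $n\times n$ matrices of such arguments into diagonal matrices, so amplification does not increase the norm (Section 3). Property $\Gamma$ gives only approximate commutation, and controlling the resulting errors takes up much of [CPSS]. In the second dual of $\ell^\infty(I,\mathcal M)$, however, a single central projection $z$ annihilates all these errors. We adjoin $z$ to the matrix algebra before averaging, and no error remains to be estimated (Section 4). This completes the reduction to completely bounded cocycles. The known results for those could simply be quoted, as they are in [CPSS], but Section 5 gives short proofs of them.

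Several ingredients are borrowed. The closest earlier argument is Christensen's proof of [C2, Theorem 3.1], on bounded projections onto $\mathcal M$, which builds on Pisier's factorization [Pi, Lemma 5]. He averages over one copy of $\mathbb M_n$, bounds only the $n$th amplification, and lets $n\to\infty$. We follow that plan, and Lemma 3.2 is a multilinear form of his computation. He identifies joint continuity as the obstacle to applying the method in higher cohomology. Averaging a cocycle over a subalgebra goes back to [KR]. Extending it to a second dual and cutting by a central projection is the mechanism of the normal reduction in [JKR]. The new step is to apply this mechanism to $\ell^\infty(I,\mathcal M)$, where it removes the need for any continuity theorem.

## 2. Preliminaries

All $C^*$-algebras are unital, and subalgebras contain the unit. The normalized trace of a type $\mathrm{II}_1$ factor $\mathcal M$ is denoted by $\mathrm{tr}$, and $\|x\|_2=\mathrm{tr}(x^*x)^{1/2}$. A bounded net which tends to $0$ in $\|\cdot\|_2$ also tends to $0$ ultraweakly. A *system of $n\times n$ matrix units* is a family $\{e_{ij}\}$ with $e_{ij}^*=e_{ji}$, $e_{ij}e_{rs}=\delta_{jr}e_{is}$ and $\sum_i e_{ii}=1$.

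The factor $\mathcal M$ has *property $\Gamma$* if every finite subset commutes, to within any prescribed error in $\|\cdot\|_2$, with some unitary of trace zero. We use Dixmier's reformulation. It is usually stated for $n$ orthogonal projections of trace $1/n$. In a factor these are equivalent, so they form the diagonal of a system of matrix units.

**Theorem 2.1** ([D, Proposition 1.10]). *Let $\mathcal M$ be a type $\mathrm{II}_1$ factor with property $\Gamma$. For each $n\geq 1$, finite set $S\subseteq\mathcal M$ and $\varepsilon>0$, there is a system of $n\times n$ matrix units $\{e_{ij}\}$ in $\mathcal M$ with $\|[e_{ii},x]\|_2<\varepsilon$ for all $x\in S$ and all $i$.*

For a $C^*$-algebra $\mathcal A$ and a Banach $\mathcal A$-bimodule $\mathcal X$, let $\mathcal L^k(\mathcal A,\mathcal X)$ be the space of bounded $k$-linear maps $\mathcal A^k\to\mathcal X$, with $\mathcal L^0(\mathcal A,\mathcal X)=\mathcal X$. The coboundary of $\phi\in\mathcal L^k(\mathcal A,\mathcal X)$ is $\partial\phi=\sum_{i=0}^{k+1}(-1)^id_i\phi$, where

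$$
d_i\phi(x_1,\dots,x_{k+1})=
\begin{cases}
x_1\phi(x_2,\dots,x_{k+1}),& i=0,\\
\phi(x_1,\dots,x_ix_{i+1},\dots,x_{k+1}),&1\le i\le k,\\
\phi(x_1,\dots,x_k)x_{k+1},& i=k+1.
\end{cases}
\tag{2.1}
$$

We have $\partial^2=0$, and $\phi$ is a *cocycle* if $\partial\phi=0$. The group $H^k(\mathcal A,\mathcal X)$ is the space of cocycles in $\mathcal L^k(\mathcal A,\mathcal X)$ modulo $\partial\mathcal L^{k-1}(\mathcal A,\mathcal X)$. Cocycles will always have degree $k\ge1$.

Given a subalgebra $\mathcal D\subseteq\mathcal A$, we call $\phi$ *$\mathcal D$-multimodular* if, for all $a\in\mathcal D$,

$$
\begin{aligned}
a\phi(x_1,\dots,x_k)&=\phi(ax_1,\dots,x_k),\\
\phi(\dots,x_ia,x_{i+1},\dots)&=\phi(\dots,x_i,ax_{i+1},\dots),\\
\phi(x_1,\dots,x_ka)&=\phi(x_1,\dots,x_k)a.
\end{aligned}
\tag{2.2}
$$

Now let $\mathcal X$ be a $C^*$-algebra containing $\mathcal A$. The amplification $\phi^{(n)}\colon\mathbb M_n(\mathcal A)^k\to\mathbb M_n(\mathcal X)$ is given by

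$$
\phi^{(n)}(X_1,\dots,X_k)_{ij}=\sum_{r_1,\dots,r_{k-1}}\phi\big((X_1)_{ir_1},(X_2)_{r_1r_2},\dots,(X_k)_{r_{k-1}j}\big).
\tag{2.3}
$$

The norms $\|\phi^{(n)}\|$ are nondecreasing in $n$, and $\phi$ is *completely bounded* if their supremum $\|\phi\|_{\rm cb}$ is finite. By (2.3), if $\phi$ is $\mathcal D$-multimodular then $\phi^{(n)}$ is $\mathbb M_n(\mathcal D)$-multimodular.

The other two quoted results are needed only in Section 5. The first is the Christensen–Sinclair representation theorem, with all factors after the first representation collected into one map $\chi$.

**Theorem 2.2** ([CS1], [PS]). *Let $\mathcal A$ be a $C^*$-algebra and let $\phi\colon\mathcal A^k\to B(H)$ be completely bounded. Then there are a unital $*$-representation $\pi\colon\mathcal A\to B(K)$, an operator $V\in B(K,H)$, and a bounded $(k-1)$-linear map $\chi\colon\mathcal A^{k-1}\to B(H,K)$ (an operator if $k=1$), such that $\|V\|\,\|\chi\|\le\|\phi\|_{\rm cb}$ and*

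$$
\phi(x_1,\dots,x_k)=V\pi(x_1)\chi(x_2,\dots,x_k).
\tag{2.4}
$$

For a discrete group $G$, a function $f\in\ell^\infty(G)$ is *weakly almost periodic* if its translates $f(\,\cdot\,v)$, $v\in G$, form a relatively weakly compact subset of $\ell^\infty(G)$. Ryll-Nardzewski showed that the space of these functions has an invariant mean. Extending this mean by the Hahn–Banach theorem gives the following statement.

**Theorem 2.3** ([RN]; see [G, §3.1]). *For every group $G$ there is a state $m$ on $\ell^\infty(G)$ such that $m(f(\,\cdot\,v))=m(f)$ for all weakly almost periodic $f$ and all $v\in G$.*

## 3. Finite dimensional subalgebras

In this section $\mathcal A\subseteq\mathcal X$ is any inclusion of $C^*$-algebras. We begin with the standard averaging of a cocycle. Writing the homotopy as a prism operator gives bounds which do not depend on the subalgebra.

**Lemma 3.1.** *Let $\mathcal D\subseteq\mathcal A$ be a finite dimensional $C^*$-subalgebra and let $\phi\in\mathcal L^k(\mathcal A,\mathcal X)$ be a cocycle. There is $\psi\in\mathcal L^{k-1}(\mathcal A,\mathcal X)$, with $\|\psi\|\le k\|\phi\|$, such that $\phi-\partial\psi$ is $\mathcal D$-multimodular and has norm at most $\|\phi\|$.*

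*Proof.* Each integral below is taken over independent variables $u_0,u_1,\dots$ in the compact unitary group of $\mathcal D$, with normalized Haar measure. Write $\tilde x_i=u_{i-1}x_iu_i^*$, and define

$$
\phi_0(x_1,\dots,x_k)=\int u_0^*\,\phi(\tilde x_1,\dots,\tilde x_k)\,u_k .
\tag{3.1}
$$

Then $\|\phi_0\|\le\|\phi\|$. The substitutions $u_i\mapsto u_iv$ show that $\phi_0$ satisfies (2.2) for each unitary $v\in\mathcal D$. Hence $\phi_0$ is $\mathcal D$-multimodular.

For $\theta\in\mathcal L^{r+1}(\mathcal A,\mathcal X)$ put $h\theta=\sum_{j=0}^r(-1)^jh_j\theta$, where

$$
h_j\theta(x_1,\dots,x_r)=\int\theta(x_1,\dots,x_j,u_j^*,\tilde x_{j+1},\dots,\tilde x_r)\,u_r .
\tag{3.2}
$$

Also put $\phi_{k+1}=\phi$ and

$$
\phi_j(x_1,\dots,x_k)=\int\phi(x_1,\dots,x_{j-1},x_ju_j^*,\tilde x_{j+1},\dots,\tilde x_k)\,u_k,\qquad 1\le j\le k.
$$

Substitute (2.1) into (3.2), and use the relations

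$$
u_j^*\tilde x_{j+1}=x_{j+1}u_{j+1}^*,\qquad \tilde x_{i-1}\tilde x_i=u_{i-2}x_{i-1}x_iu_i^*,\qquad \tilde x_ku_k=u_{k-1}x_k .
$$

After relabelling the variables of integration, we obtain, for $0\le j\le k$ and $0\le i\le k+1$,

$$
h_jd_i\phi=
\begin{cases}
d_ih_{j-1}\phi,& i<j,\\
\phi_i,& i=j\text{ or }i=j+1,\\
d_{i-1}h_j\phi,& i>j+1.
\end{cases}
\tag{3.3}
$$

Sum these equations with the signs $(-1)^{i+j}$. The middle case telescopes to $\phi_0-\phi$, and the other two together give $-\partial h\phi$. Thus

$$
0=h\partial\phi=\phi_0-\phi-\partial h\phi .
$$

Take $\psi=-h\phi$, which is a sum of $k$ terms of norm at most $\|\phi\|$. $\square$

The next lemma is the only matrix estimate that we need.

**Lemma 3.2.** *Let $\{e_{ij}\}$ be a system of $n\times n$ matrix units in $\mathcal A$, and let $\phi\in\mathcal L^k(\mathcal A,\mathcal X)$ be multimodular over its span. If the entries of $X_1,\dots,X_k\in\mathbb M_n(\mathcal A)$ commute with $e_{11},\dots,e_{nn}$, then*

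$$
\|\phi^{(n)}(X_1,\dots,X_k)\|\le\|\phi\|\,\|X_1\|\cdots\|X_k\| .
\tag{3.4}
$$

*Proof.* Let $F\in\mathbb M_n(\mathcal A)$ be the flip, whose $(i,j)$ entry is $e_{ji}$. Then $F=F^*$ and $F^2=1$. If the entries of $X=(x_{ij})$ commute with the diagonal matrix units, then for $r\ne s$,

$$
(FXF)_{rs}=\sum_{i,j}e_{ir}x_{ij}e_{sj}=\sum_{i,j}e_{ir}e_{ss}x_{ij}e_{sj}=0.
$$

So each $FX_lF$ is a diagonal matrix. By multimodularity,

$$
F\phi^{(n)}(X_1,\dots,X_k)F=\phi^{(n)}(FX_1F,\dots,FX_kF).
$$

By (2.3), the right side is diagonal, with entries $\phi\big((FX_1F)_{rr},\dots,(FX_kF)_{rr}\big)$. Each entry has norm at most $\|\phi\|\,\|X_1\|\cdots\|X_k\|$, and (3.4) follows. $\square$

## 4. Passage to a second dual

To apply Lemma 3.2 we need a larger algebra in which the commutation in Theorem 2.1 becomes exact, and to which all cocycles extend. The tracial ultrapower has the first property, but the second would require a continuity argument. A second dual provides both.

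**Lemma 4.1.** *Let $\mathcal M$ be a type $\mathrm{II}_1$ factor with property $\Gamma$, contained as a von Neumann subalgebra in a von Neumann algebra $\mathcal X$. There are a $C^*$-algebra $\mathcal Y\supseteq\mathcal X$, a conditional expectation $E\colon\mathcal Y\to\mathcal X$, a $C^*$-algebra $\mathcal N$ with $\mathcal M\subseteq\mathcal N\subseteq\mathcal Y$, and a central projection $z$ of $\mathcal N$, such that:*

(i) *$E(zy)=E(y)$ for all $y\in\mathcal Y$;*

(ii) *for each $n$, $\mathcal N$ contains a system of $n\times n$ matrix units whose diagonal commutes with $z\mathcal M$;*

(iii) *each cocycle in $\mathcal L^k(\mathcal M,\mathcal X)$ extends to a cocycle of the same norm in $\mathcal L^k(\mathcal N,\mathcal Y)$.*

*Proof.* Let $I$ be the set of nonempty finite subsets of $\mathcal M$. Choose an ultrafilter $\omega$ on $I$ which contains $\{S:S\supseteq S_0\}$ for every $S_0\in I$. Put

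$$
\mathcal A=\ell^\infty(I,\mathcal M)\subseteq\mathcal B=\ell^\infty(I,\mathcal X),\qquad
\mathcal N=\mathcal A^{**}\subseteq\mathcal Y=\mathcal B^{**},
$$

and identify $\mathcal X$ with the constant families in $\mathcal B$. The ultraweak limit $(b_S)\mapsto\lim_\omega b_S$ is a contraction $\mathcal B\to\mathcal X$. Since $\mathcal X$ is a dual space, it extends to a weak\*-continuous contraction $E\colon\mathcal Y\to\mathcal X$. This map fixes $\mathcal X$, so by Tomiyama's theorem it is a conditional expectation. In particular, it is a unital completely positive $\mathcal X$-bimodule map.

The set

$$
\mathcal J=\{(a_S)\in\mathcal A:\ \lim\nolimits_\omega\|a_S\|_2=0\}
$$

is a two-sided ideal of $\mathcal A$. Its weak\* closure in $\mathcal N$ is therefore $(1-z)\mathcal N$ for a central projection $z$ of $\mathcal N$.

(i) The map $E$ vanishes on $\mathcal J$, so $E(1-z)=0$ by weak\* continuity. For $w=(1-z)y$, the Schwarz inequality gives

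$$
E(w)E(w)^*\le E(ww^*)\le\|y\|^2E(1-z)=0.
$$

(ii) For each $S\in I$, Theorem 2.1 supplies $n\times n$ matrix units $e_{ij}^S\in\mathcal M$ with $\|[e^S_{ii},x]\|_2<|S|^{-1}$ for $x\in S$. The families $e_{ij}=(e^S_{ij})_{S\in I}$ form a system of matrix units in $\mathcal A$. For every $x\in\mathcal M$ we have $[e_{ii},x]\in\mathcal J$, and so $[e_{ii},zx]=z[e_{ii},x]=0$.

(iii) Applying a cocycle $\phi\in\mathcal L^k(\mathcal M,\mathcal X)$ in each coordinate extends it to a cocycle $\mathcal A^k\to\mathcal B$ of the same norm. We pass to the second duals by the method of Arens [A].

Call a bounded multilinear map from a power of $\mathcal N$ to $\mathcal Y$ *admissible* if, for each $j$, it is weak\*-continuous in the $j$th variable whenever the first $j-1$ variables lie in $\mathcal A$. A bounded linear map $\mathcal A\to\mathcal Y$ has a unique weak\*-continuous extension to $\mathcal N$, and this extension has the same norm. Apply this fact to one variable at a time, from the last to the first. It shows that each bounded multilinear map on $\mathcal A$ with values in $\mathcal Y$ has a unique admissible extension, again of the same norm.

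Let $\Phi$ be the admissible extension of our cocycle. Multiplication in $\mathcal Y$ is separately weak\*-continuous and $\mathcal A$ is closed under products, so each $d_i\Phi$ in (2.1) is admissible. Thus $\partial\Phi$ is admissible and vanishes on $\mathcal A^{k+1}$. By uniqueness, $\partial\Phi=0$. $\square$

The three lemmas combine to give the reduction to completely bounded cocycles.

**Theorem 4.2.** *Let $\mathcal M\subseteq\mathcal X$ be as in Lemma 4.1 and let $\phi\in\mathcal L^k(\mathcal M,\mathcal X)$ be a cocycle. There is $\psi\in\mathcal L^{k-1}(\mathcal M,\mathcal X)$ such that*

$$
\|\psi\|\le k\|\phi\|,\qquad \|\phi-\partial\psi\|_{\rm cb}\le\|\phi\| .
\tag{4.1}
$$

*Proof.* Extend $\phi$ to a cocycle $\Phi\in\mathcal L^k(\mathcal N,\mathcal Y)$ as in Lemma 4.1(iii). Fix $n$, and take matrix units $e_{ij}$ as in Lemma 4.1(ii). Since $z$ is central in $\mathcal N$, the algebra $\mathcal D$ generated by $z$ and the $e_{ij}$ is finite dimensional. Lemma 3.1 gives $\Psi\in\mathcal L^{k-1}(\mathcal N,\mathcal Y)$, with $\|\Psi\|\le k\|\phi\|$, such that $\Theta=\Phi-\partial\Psi$ is $\mathcal D$-multimodular and $\|\Theta\|\le\|\phi\|$.

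Let $\psi_n$ be the restriction of $E\circ\Psi$ to $\mathcal M^{k-1}$. For $x_1,\dots,x_k\in\mathcal M$,

$$
\begin{aligned}
(\phi-\partial\psi_n)(x_1,\dots,x_k)&=E\big(\Theta(x_1,\dots,x_k)\big)\\
&=E\big(z\,\Theta(x_1,\dots,x_k)\big)\\
&=E\big(\Theta(zx_1,\dots,zx_k)\big).
\end{aligned}
\tag{4.2}
$$

The first equality holds because $E$ is an $\mathcal M$-bimodule map fixing $\mathcal X$, and the second is Lemma 4.1(i). The third follows from (2.2), since $z$ is a projection in $\mathcal D$ which commutes with every $x_i$.

The elements of $z\mathcal M$ commute with each $e_{ii}$, and $E$ is completely contractive. Hence (4.2) and Lemma 3.2, applied to $\Theta$, give

$$
\|(\phi-\partial\psi_n)^{(r)}\|\le\|(\phi-\partial\psi_n)^{(n)}\|\le\|\phi\|,\qquad r\le n.
\tag{4.3}
$$

All the maps $\psi_n$ have norm at most $k\|\phi\|$. Let $\psi$ be their pointwise ultraweak limit along a free ultrafilter on $\mathbb N$. Then $\|\psi\|\le k\|\phi\|$, and $\partial\psi_n\to\partial\psi$ in the same sense. Closed balls in $\mathbb M_r(\mathcal X)$ are ultraweakly closed, so (4.3) yields $\|(\phi-\partial\psi)^{(r)}\|\le\|\phi\|$ for every $r$. $\square$

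## 5. The completely bounded case

The two results of this section are known and do not involve property $\Gamma$. We include proofs so that the main theorem depends on no earlier cohomology theorem. The first is due to Christensen, Effros and Sinclair [CES], who also derive it from the representation theorem.

**Proposition 5.1.** *Let $\mathcal A\subseteq B(H)$ be a $C^*$-algebra and let $\phi\in\mathcal L^k(\mathcal A,B(H))$ be a completely bounded cocycle. Then $\phi=\partial\psi$ for some $\psi\in\mathcal L^{k-1}(\mathcal A,B(H))$ with $\|\psi\|\le\|\phi\|_{\rm cb}$.*

*Proof.* Write $\phi$ in the form (2.4), and make $B(H,K)$ an $\mathcal A$-bimodule by $a\cdot T\cdot b=\pi(a)Tb$. For $1\le i\le k+1$ we have

$$
d_i\phi(a,x_1,\dots,x_k)=V\pi(a)\,d_{i-1}\chi(x_1,\dots,x_k).
$$

The cocycle identity therefore reads

$$
a\,\phi(x_1,\dots,x_k)=V\pi(a)\,\partial\chi(x_1,\dots,x_k).
\tag{5.1}
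$$

Taking $a=1$ gives $\phi=V\partial\chi$. Then (5.1) says that each operator $\partial\chi(x_1,\dots,x_k)$ has its range in

$$
K_0=\{\eta\in K:\ V\pi(a)\eta=aV\eta\ \text{ for all }a\in\mathcal A\}.
$$

This closed subspace is invariant under $\pi(\mathcal A)$, so the projection $Q$ onto it commutes with $\pi(\mathcal A)$. Thus $VQ\pi(a)=aVQ$ for all $a$, and

$$
\phi=VQ\,\partial\chi=\partial(VQ\chi).
$$

Take $\psi=VQ\chi$. $\square$

The second result is due to Christensen and Sinclair; see [CS2] and [SS1, 4.3.1]. As in [SS2] and [O1], the primitive is an average of the cocycle in one variable. We obtain the required invariance from weak almost periodicity. This step is modelled on the known fact that Herz–Schur multipliers of a group are weakly almost periodic (see [HK]). Invariant means of this kind on unitary groups are studied in [J].

**Proposition 5.2.** *Let $\mathcal M$ be a type $\mathrm{II}_1$ factor and let $\phi\in\mathcal L^k(\mathcal M,\mathcal M)$ be a completely bounded cocycle. Then $\phi=\partial\psi$ for some $\psi\in\mathcal L^{k-1}(\mathcal M,\mathcal M)$ with $\|\psi\|\le\|\phi\|$.*

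*Proof.* Represent $\mathcal M$ on $L^2(\mathcal M,\mathrm{tr})$, with trace vector $\xi$, and write $\phi$ in the form (2.4). Let $G$ be the unitary group of $\mathcal M$, and take $m$ as in Theorem 2.3.

For a bounded function $g\colon G\to\mathcal M$, let $\int g\,dm$ be the element of $\mathcal M=(\mathcal M_*)^*$ given by $\rho\mapsto m(\rho\circ g)$. This operation is linear and contractive, fixes constants, and commutes with left and right multiplication by elements of $\mathcal M$. Define

$$
\psi(x_2,\dots,x_k)=\int u^*\phi(u,x_2,\dots,x_k)\,dm(u),
$$

so that $\|\psi\|\le\|\phi\|$.

Fix $x_2,\dots,x_k,y\in\mathcal M$, and put $T=\chi(x_2,\dots,x_k)$ and $f(u)=\mathrm{tr}\big(u^*\phi(u,x_2,\dots,x_k)y\big)$. For $u,v\in G$, the trace property gives

$$
f(uv)=\mathrm{tr}\big(u^*\phi(uv,x_2,\dots,x_k)\,yv^*\big)
=\big\langle\pi(v)Tyv^*\xi,\ \pi(u)^*V^*u\xi\big\rangle .
\tag{5.2}
$$

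Thus all the translates $f(\,\cdot\,v)$ lie in the image of a closed ball of $K$ under the bounded linear map

$$
K\to\ell^\infty(G),\qquad \eta\mapsto\big(\langle\eta,\pi(u)^*V^*u\xi\rangle\big)_{u\in G}.
$$

That image is weakly compact, so $f$ is weakly almost periodic and $m(f(\,\cdot\,v))=m(f)$. Since $y$ was arbitrary,

$$
\int v^*u^*\phi(uv,x_2,\dots,x_k)\,dm(u)=\psi(x_2,\dots,x_k).
$$

Multiply on the left by $v$, and recall that the unitaries span $\mathcal M$. We obtain the case $i=1$ of

$$
\int u^*\,d_i\phi(u,x_1,\dots,x_k)\,dm(u)=d_{i-1}\psi(x_1,\dots,x_k),\qquad 1\le i\le k+1.
\tag{5.3}
$$

The cases $i\ge2$ are immediate from the definition of $\psi$. Also $u^*d_0\phi(u,x_1,\dots,x_k)=\phi(x_1,\dots,x_k)$. Integrating the equation $u^*\partial\phi(u,x_1,\dots,x_k)=0$ therefore gives $\phi-\partial\psi=0$. $\square$

## 6. The general case

We can now prove the theorem of [CPSS]. Neither $H$ nor the predual of $\mathcal M$ is assumed to be separable.

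**Theorem 6.1.** *Let $\mathcal M\subseteq B(H)$ be a type $\mathrm{II}_1$ factor with property $\Gamma$. Then*

$$
H^k(\mathcal M,\mathcal M)=H^k(\mathcal M,B(H))=0,\qquad k\ge1 .
$$

*More precisely, if $\mathcal X$ is $\mathcal M$ or $B(H)$, then each cocycle $\phi\in\mathcal L^k(\mathcal M,\mathcal X)$ equals $\partial\psi$ for some $\psi\in\mathcal L^{k-1}(\mathcal M,\mathcal X)$ with $\|\psi\|\le(k+1)\|\phi\|$.*

*Proof.* Theorem 4.2 gives $\psi_1$, with $\|\psi_1\|\le k\|\phi\|$, such that the cocycle $\phi-\partial\psi_1$ has completely bounded norm at most $\|\phi\|$. Apply Proposition 5.1 if $\mathcal X=B(H)$, and Proposition 5.2 if $\mathcal X=\mathcal M$. In either case $\phi-\partial\psi_1=\partial\psi_2$ with $\|\psi_2\|\le\|\phi\|$. Take $\psi=\psi_1+\psi_2$. $\square$

**Remark 6.2.** The hypothesis that $\mathcal M$ is a factor was used only to obtain the matrix units of Theorem 2.1. The same proof, with the same bound, applies to any von Neumann algebra with a faithful normal tracial state which satisfies the conclusion of that theorem. Compare [QS].
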